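\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{\bar\partial}
\newcommand{\cd}{\check\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Mono}{Mono}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Tropical counting in all dimensions]{Tropical counting in all dimensions\\ from convergent Maurer--Cartan solutions}
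\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\check X,W)$ be the Landau--Ginzburg mirror of a toric variety of dimension $r$; more generally, $W$ may be any Laurent polynomial. To finitely many tropical cycles, in any position and carrying any powers of $\psi$-classes, we attach a solution of the extended Maurer--Cartan equation of $(\check X,W)$. Its Fourier modes count the tropical disks of Maslov index $2,0,\dots,2-2r$ that satisfy these constraints. The equation holds exactly in the Dolbeault complex of polyvector fields, and the solution is a convergent series. Chan and Ma obtained such a solution for surfaces and generic points, over an Artin ring and modulo error terms. Our proof rests on a pointwise transformation from the tropical Maurer--Cartan equation to the Dolbeault one, and on an exponential bound for disk counts.
\end{abstract}

\maketitle

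\section{Introduction}

\subsection{Background}

The mirror of a toric variety is a Landau--Ginzburg (LG) model $(\check X,W)$, where $\check X$ is a domain in an algebraic torus and $W$ is a Laurent polynomial \cite{HV}. Gross \cite{Gr} deformed the potential of $\mathbb P^2$ by counting tropical disks through generic points, and recovered the big quantum cohomology from it. Overholser \cite{Ov} added $\psi$-classes at the points. In any dimension, counts of rational tropical curves with incidence and $\psi$-class conditions are logarithmic Gromov--Witten invariants \cite{Mi,NS,MR1}.

Fukaya \cite{Fu} proposed that such counts should appear in the asymptotics of Maurer--Cartan (MC) solutions on the mirror. Chan, Leung and Ma \cite{CLM} established this for scattering diagrams; see also \cite{LMY,CLM2}. For an LG model the relevant equation is the \emph{extended MC equation}
\begin{equation}\label{eq:MC}
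\db\Phi+[W,\Phi]+\tfrac12[\Phi,\Phi]=0,\qquad \Phi\in\bigoplus_p PV^{p,p}(\check X),
\end{equation}
where $PV^{i,j}(\check X)=\Omega^{0,j}(\check X,\wedge^iT^{1,0})$. For a toric surface and $n$ generic points, Chan and Ma \cite[Theorem 1.1]{CM} found a solution whose Fourier modes concentrate on the disks of Gross. It is defined over $\C[u_1,\dots,u_n]/(u_1^2,\dots,u_n^2)$, and it lives in a subquotient of $PV^{*,*}$ in which error terms in a small parameter $\hbar$ are discarded. In \cite[\S1.4]{CM} they raise the problems of treating higher dimensions, cycles other than points, and other potentials.

Parts of the higher-dimensional picture have appeared since. Mandel and Ruddat \cite{MR2} expressed multiplicities of rational tropical curves as iterated brackets of polyvector fields. Losev and Lysov \cite{LL1,LL2} wrote tropical invariants of toric varieties as sums over trees of differential forms, in a quantum mechanical model on graphs. Auroux \cite{Au} explained that disks of Maslov index $2-2p$ should contribute to $PV^{p,p}$. These works do not solve \eqref{eq:MC} with cycle insertions, and they do not prove convergence. We do both.

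\subsection{Exact Maurer--Cartan solutions and their asymptotics}\label{sec:main}

Let $M=\Z^r$, let $N$ be its dual, and give $M_\R$ the standard metric. Let $\check B\subset N_\R$ be open and convex. Fix a smooth function $\check\phi$ on $\check B$ with positive definite Hessian $g$, such that $\check x\mapsto x=d\check\phi(\check x)$ is a diffeomorphism $\check B\to M_\R$. The main example is the interior of a moment polytope with its symplectic potential. For $\hbar>0$ put
\[
\check X=\Big\{z\in(\C^*)^r:\ \check x=\tfrac{\hbar}{2\pi}(\log|z_1|,\dots,\log|z_r|)\in\check B\Big\}.
\]
We regard a form on $M_\R$ as a Dolbeault form on $\check X$ by taking the $(0,*)$-part of its pullback. Let
\[
W=\sum_\rho q_\rho z^{m_\rho},\qquad m_\rho\in M\setminus\{0\},\quad q_\rho\in\C,
\]
be any finite sum. Fix \emph{insertions} $(Z_i,\nu_i)$, $1\le i\le n$. Here $Z_i\subset M_\R$ is a tropical cycle of codimension $c_i\ge1$, and $\nu_i\ge0$ is the exponent of a $\psi$-class. Each insertion has a variable $u_i$, and we impose no relations on these variables.

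In Section \ref{sec:trop} we attach the following data to each type $\Gamma$ of tropical disk with legs in the directions $m_\rho$ and marked points on the $Z_i$:
\begin{itemize}
\item an integer $p=p_\Gamma$, for which the Maslov index is $MI(\Gamma)=2-2p$;
\item the polyhedron $Q_\Gamma\subset M_\R$ swept out by the stops of the disks;
\item a multiplicity $\zeta_\Gamma\in\wedge^pN$, which is also a constant $p$-form on $M_\R$;
\item a holomorphic $p$-vector field $\Mono(\Gamma)$, which is a monomial multiple of the invariant $p$-vector field defined by $\zeta_\Gamma$;
\item a solid angle $\omega_\Gamma\in[0,1]$, which is the probability that a disk of type $\Gamma$ exists after a small random displacement of its constraints.
\end{itemize}
We call $\Gamma$ \emph{regular} if $\zeta_\Gamma\neq0$. Throughout, $C$ and $c$ are positive constants independent of $\hbar$ and of the smoothing scale $\ep$.

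\begin{theorem}\label{thm:main}
For all $\hbar,\ep\in(0,1]$ there is a power series $\Phi$ in $u_1,\dots,u_n$, without constant term and with coefficients in $\bigoplus_pPV^{p,p}(\check X)$, which solves \eqref{eq:MC} exactly. It has an expansion
\begin{equation}\label{eq:exp}
W+\Phi=\sum_{\Gamma\ \mathrm{regular}}\alpha_\Gamma\Mono(\Gamma)+\mathcal R
\end{equation}
with the following properties.
\begin{enumerate}
\item \emph{(Tropical disks.)} We have $\alpha_\Gamma=h_\Gamma\zeta_\Gamma$, where $h_\Gamma\geq 0$ is a function on $M_\R$ that depends on $\ep$ but not on $\hbar$. For every $j\ge0$,
\[
|\nabla^jh_\Gamma(x)|\le C\ep^{-p-j}\exp\big(-c\dist(x,Q_\Gamma)^2/\ep^2\big),
\]
with the convention $\dist(x,\emptyset)=1$. Always $\dim Q_\Gamma\le r-p$. If the inequality is strict, then $\alpha_\Gamma\to0$ in $L^1_{\mathrm{loc}}$ as $\ep\to0$. If equality holds, then
\[
\int_\varrho\alpha_\Gamma=\omega_\Gamma+O(e^{-c/\ep^2})
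\]
for every affine $p$-simplex $\varrho$, oriented by $\zeta_\Gamma$, that meets $Q_\Gamma$ transversally at a point in the relative interior of both. If the $Z_i$ are generic translates and $\Gamma$ uses each insertion at most once, then either $Q_\Gamma=\emptyset$, or $\dim Q_\Gamma=r-p$ and $\omega_\Gamma=1$.

\item \emph{(Remainder.)} $\mathcal R$ has no component in $PV^{0,0}$. It is a sum of terms $\beta\,q^{\mathbf k}u^{\mathbf d}z^m\theta$, finitely many for each $\mathbf d$, where $\beta$ is a form on $M_\R$ and $\theta$ is a fixed invariant polyvector field. For $\hbar\le\ep$ each $\beta$ satisfies
\[
\int_\varrho|\beta|\le C\,\hbar/\ep,
\]
uniformly over the affine simplices $\varrho$ of dimension $\deg\beta$ in a given compact set.

\item \emph{(Convergence.)} There is a constant $C$, depending only on the $m_\rho$ and the insertions, such that $\Phi$ converges in $C^\infty_{\mathrm{loc}}$ to a smooth solution of \eqref{eq:MC} on the open set
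\begin{equation}\label{eq:domain}
\Big\{(z,u)\in\check X\times\C^n:\ \sum_\rho|q_\rho z^{m_\rho}|+\frac\hbar\ep\,\|g(\check x)\|<C^{-1}e^{-C\sum_i|u_i|}\Big\}.
\end{equation}
\end{enumerate}
\end{theorem}

For the Hori--Vafa mirror, $\check B$ is a polytope $\{\langle m_\rho,\check x\rangle<\lambda_\rho\}$ and $q_\rho=e^{-2\pi\lambda_\rho/\hbar}$. Take $\ep=\hbar^{1/2}$. Then \eqref{eq:domain} contains the preimage of any given compact subset of $\check B\times\C^n$ once $\hbar$ is small. In particular the $u_i$ need not be small.

Now specialize further to $r=2$, generic points, $\nu_i=0$ and $u_i^2=0$. Then $\Mono(\Gamma)$ is the monomial of Gross when $MI(\Gamma)=2$, and the logarithm of the wall-crossing automorphism when $MI(\Gamma)=0$ (Example \ref{ex:surface}). Part (1) gives the expansion, the asymptotic supports and the limits of \cite[Theorem 1.1]{CM}, up to the sign convention for the $(2,2)$-term. Parts (2) and (3) go beyond that theorem even in this case.

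The proof has three steps. We first show that the sum over $\Gamma$ in \eqref{eq:exp} solves a \emph{tropical} MC equation, whose bracket differentiates only along the torus fibers (Proposition \ref{prop:solve}). A pointwise flow then carries solutions of that equation to solutions of \eqref{eq:MC} (Theorem \ref{thm:flow}), and this produces $\mathcal R$. Convergence follows from a bound on disk counts, which we get from B\'ezout's theorem (Proposition \ref{prop:bound}).

\subsection{Wall-crossing in higher dimensions}

Work modulo a fixed power of the ideal $(u_1,\dots,u_n)$, so that finitely many types occur. Take $\zeta_\Gamma>0$ when $MI(\Gamma)=2$. For $x$ outside finitely many hyperplanes, Theorem \ref{thm:main} shows that the $(0,0)$-part of $W+\Phi$ tends, coefficient by coefficient as $\ep\to0$, to
\[
W_Z(x)=\sum_{MI(\Gamma)=2,\ x\in Q_\Gamma}\omega_\Gamma\Mono(\Gamma).
\]
A \emph{wall} is a regular type $\Gamma$ with $MI(\Gamma)=0$ and $\dim Q_\Gamma=r-1$. The following extends \cite[Theorem 4.12]{Gr}.

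\begin{corollary}\label{cor:wall}
Suppose that $\nu_i=0$ whenever $c_i=1$. For a general segment $\gamma$ from $x$ to $x'$ we have $W_Z(x')=\Theta_\gamma(W_Z(x))$. Here $\Theta_\gamma$ is the composition, in the order of crossing, of the automorphisms $\exp(\omega_\Gamma\Mono(\Gamma))$ of the walls met by $\gamma$, with signs chosen so that $\zeta_\Gamma(\gamma')<0$.
\end{corollary}

\begin{proof}
View $f=\sum_{MI(\Gamma)=2}\alpha_\Gamma\Mono(\Gamma)$ as a function on $M_\R$ with values in Laurent polynomials. The part of Proposition \ref{prop:solve} of polyvector degree zero is the linear equation
\[
df=-\sum_{MI(\Gamma)=0}\alpha_\Gamma\cdot\Mono(\Gamma)(f).
\]
By the hypothesis, each $\Gamma$ in this sum is simple in the sense of Definition \ref{def:type}. So the exponent $m_\Gamma$ of $\Mono(\Gamma)$ satisfies $\zeta_\Gamma(m_\Gamma)=0$, and the vector fields of parallel walls commute. A general segment misses the $Q_\Gamma$ of dimension less than $r-1$, the boundaries of walls, and the intersections of non-parallel walls. It crosses the walls transversally. By Theorem \ref{thm:main}(1), the form $\alpha_\Gamma|_\gamma$ is bounded in $L^1$ and is exponentially small away from $\gamma\cap Q_\Gamma$. Its integral across a crossing tends to $-\omega_\Gamma$. Integrate the equation along $\gamma$ and let $\ep\to0$.
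\end{proof}

For surfaces the walls form a consistent scattering diagram away from the marked points \cite[Proposition 4.7]{Gr}. This fails for $r\ge3$, already for one point in $\mathbb P^3$ (Example \ref{ex:P3}).

\subsection{Remarks}

\begin{enumerate}
\item The rate $\hbar/\ep$ in part (2) is attained by our solution, and $\Phi$ can have poles outside \eqref{eq:domain}; see Example \ref{ex:sharp}. We do not prove convergence up to the boundary of a moment polytope, where $g$ is unbounded.

\item The coefficients of $\Phi$ are polynomials in the $q_\rho$, and setting $q_\rho=0$ deletes the corresponding legs. Hence parts (1) and (2) apply order by order to potentials over a Novikov ring, such as the Lagrangian Floer potential. We do not claim that $W_Z$ is then the bulk-deformed Floer potential.

\item Several ideas are borrowed. The Gaussian smoothing and the homotopy operator come from \cite{CLM,CM}. The recursion for $\zeta_\Gamma$ is that of \cite{MR2}, and the sum over trees without $\psi$-classes follows the same pattern as in \cite{LL1,LL2}. Lemma \ref{lem:closed} is the closedness of the supercurrent of a tropical cycle \cite{La,Gu}. Theorem \ref{thm:flow} is modeled on the $L_\infty$-isomorphisms that \cite{FM,GMS} construct by exponentiating a contraction. The lifting argument in Proposition \ref{prop:bound} is one half of a correspondence theorem in the style of \cite{NS,MR1}. For a different approach to analyticity of wall-crossing, see \cite{KS}.
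\end{enumerate}

\section{Tropical counting in dimension $r$}\label{sec:trop}

\subsection{Tropical cycles}

Let $\sigma\subset M_\R$ be a polyhedron with rational slopes, and let $M_\sigma\subset M$ be the lattice of vectors parallel to it. We normalize the Lebesgue measure $dy$ on $\sigma$ by $M_\sigma$. Let $\zeta_\sigma$ be a generator of the top exterior power of $M_\sigma^\perp\subset N$, with $\zeta_{M_\R}=1$. For a face $\tau\subset\sigma$ of codimension one, let $e_{\sigma\tau}\in M_\sigma$ represent the generator of $M_\sigma/M_\tau$ that points into $\sigma$.

A \emph{tropical cycle} is a finite pure-dimensional complex of such polyhedra, with integer weights $w(\sigma)$ on its facets, such that
\begin{equation}\label{eq:bal}
\sum_{\sigma\supset\tau}w(\sigma)e_{\sigma\tau}\in M_\tau
\end{equation}
for every cell $\tau$ of codimension one in the complex.

\subsection{Tropical disks and their multiplicities}

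\begin{definition}\label{def:type}
A \emph{type} $\Gamma$ is a finite rooted tree, whose vertex set is the disjoint union of the root $v_o$, a set $V$ of inner vertices, and a nonempty set $L$ of leaves. Each leaf $l$ is of one of two kinds.
\begin{itemize}
\item A \emph{leg} is labeled by an index $\rho$. We put $(m_l,\sigma_l,w_l,\nu_l)=(m_\rho,M_\R,1,0)$.
\item A \emph{marked point} is labeled by an index $i$ and a facet $\sigma$ of $Z_i$. We put $(m_l,\sigma_l,w_l,\nu_l)=(0,\sigma,w(\sigma),\nu_i)$.
\end{itemize}
Put $\nu_v=0$ for $v\in V$, and let $\ch(v)$ be the set of children of $v$. We require
\begin{equation}\label{eq:val}
\sum_{v'\in\ch(v)}\nu_{v'}=\begin{cases}|\ch(v)|-2,&v\in V,\\ |\ch(v)|-1,&v=v_o.\end{cases}
\end{equation}
The type is \emph{simple} if the root has one child. Types are taken up to isomorphisms that preserve the labels.
\end{definition}

Without $\psi$-classes, every type is simple and its inner vertices are trivalent. Write $v\succ v'$ if $v\neq v'$ lies on the path from $v'$ to the root. Sums and products over ancestors will always run over $V$ only. For $v\in V\cup\{v_o\}$ put
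\[
m_v=\sum_{l\prec v}m_l,\qquad \langle v\rangle=\Big(\sum_{v'\in\ch(v)}\nu_{v'}\Big)!\Big/\prod_{v'\in\ch(v)}\nu_{v'}!,
\]
and let $m_\Gamma=m_{v_o}$. Counting edges gives $|V|=|L|-1-\sum_l\nu_l$. With $c_l$ the codimension of $\sigma_l$, we define
\begin{equation}\label{eq:p}
p=p_\Gamma=\sum_lc_l-|V|=1+\sum_l(c_l+\nu_l-1),\qquad MI(\Gamma)=2-2p.
\end{equation}

\begin{definition}
For $v\in V\cup L$ and $(x,s)\in M_\R\times\R^V$, put $x_v(x,s)=x+\sum_{v'\succ v}s_{v'}m_{v'}$. A \emph{tropical disk} of type $\Gamma$ with \emph{stop} $x$ is a pair $(x,s)\in M_\R\times\R^V_{\ge0}$ such that $x_l(x,s)\in\sigma_l$ for all $l\in L$. The set of stops of such disks is $Q_\Gamma$.
\end{definition}

Geometrically, $x_v$ is the position of the parent of $v$, and a leg $l$ is the ray $x_l+\R_{\ge0}m_l$. The resulting tree in $M_\R$ is balanced at each inner vertex.

\begin{definition}
Define elements of $\wedge^*N$, up to sign, by
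\begin{equation}\label{eq:zeta}
\zeta_l=\zeta_{\sigma_l}\ \ (l\in L),\qquad \zeta_v=\iota_{m_v}\bigwedge_{v'\in\ch(v)}\zeta_{v'}\ \ (v\in V),\qquad \zeta_\Gamma=\bigwedge_{v'\in\ch(v_o)}\zeta_{v'}.
\end{equation}
For $\sn\in N$, let $\cd_\sn$ be the vector field with $\cd_\sn z^m=\sn(m)z^m$. Extend this linearly by $\cd_{\sn_1\wedge\dots\wedge\sn_p}=\cd_{\sn_p}\wedge\dots\wedge\cd_{\sn_1}$; note the reversed order. Let $q_\Gamma u_\Gamma$ be the product of the $q_\rho$ and $u_i$ over the leaves, and put
\[
\Mono(\Gamma)=\frac{\prod_lw_l\prod_{v\in V\cup\{v_o\}}\langle v\rangle}{|\Aut\Gamma|}\;q_\Gamma u_\Gamma\, z^{m_\Gamma}\cd_{\zeta_\Gamma}.
\]
\end{definition}

The sign of $\zeta_\Gamma$ cancels in \eqref{eq:exp}. Since $\zeta_\Gamma$ has degree $p$, a regular type has $0\le p\le r$. By \eqref{eq:p} there are therefore finitely many regular types with a given $u_\Gamma$, and those with $u_\Gamma=1$ are the single legs. A simple type satisfies $\iota_{m_\Gamma}\zeta_\Gamma=0$.

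\begin{example}\label{ex:surface}
Let $r=2$, with point insertions and no $\psi$-classes. Let $\Mult(\Gamma)$ be the product of $|\det(m_{v'},m_{v''})|$ over the inner vertices whose children $v',v''$ are not marked points. Induction on \eqref{eq:zeta} shows that a regular type has $\zeta_\Gamma=\pm\Mult(\Gamma)$ if $MI(\Gamma)=2$, and $\zeta_\Gamma=\pm\Mult(\Gamma)\det(m_\Gamma,\cdot)$ if $MI(\Gamma)=0$. These are the multiplicities of \cite{Gr,CM}.
\end{example}

\begin{lemma}\label{lem:det}
Let $p\ge0$ and $x_0,\xi_1,\dots,\xi_p\in M_\R$, and write $x(t)=x_0+\sum t_j\xi_j$. In lattice coordinates, both affine maps
\begin{align}
\R^p\times\R^V&\to\prod_l(M/M_{\sigma_l})_\R,&(t,s)&\mapsto\big(x_l(x(t),s)\big)_l,\notag\\
\R^p\times\R_{\geq0}^V\times\prod_l\sigma_l&\to M_\R^L,&(t,s,y)&\mapsto\big(x_l(x(t),s)-y_l\big)_l\label{eq:map}
\end{align}
have Jacobian determinant $\pm\zeta_\Gamma(\xi_1,\dots,\xi_p)$.
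\end{lemma}

\begin{proof}
The two determinants agree up to sign, because $M_{\sigma_l}$ is a direct summand of $M$. The first is obtained by contracting $\bigwedge_lx_l^*\zeta_l$ with all the $\partial/\partial s_v$ and evaluating on the $\xi_j$. Perform the contractions from the leaves toward the root. All children $v'$ of $v$ have $x_{v'}=x_v+s_vm_v$, and the factors outside the branch of $v$ do not involve $s_v$. So contraction with $\partial/\partial s_v$ replaces $\bigwedge_{v'}x_{v'}^*\zeta_{v'}$ by $\pm(x_v+s_vm_v)^*\zeta_v$. This equals $\pm x_v^*\zeta_v$, since $\iota_{m_v}\zeta_v=0$. At the root we are left with $\pm\zeta_\Gamma$.
\end{proof}

Let $\diag:M_\R\to M_\R^L$ be the diagonal. For $S\subset M_\R$ put
\[
P_\Gamma=\Big\{\Big(y_l-\sum_{v\succ l}s_vm_v\Big)_{l\in L}:\ s\in\R^V_{\ge0},\ y_l\in\sigma_l\Big\},\qquad A_\Gamma(S)=\diag(S)-P_\Gamma.
\]
Then $Q_\Gamma=\diag^{-1}(P_\Gamma)$. Moreover, $a\in A_\Gamma(S)$ exactly when the translated constraints $\sigma_l+a_l$ admit a disk of type $\Gamma$ with stop in $S$. We define $\omega_\Gamma$ to be the fraction of a small ball about $0\in M_\R^L$ that lies in the polyhedron $A_\Gamma(M_\R)$.

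\begin{lemma}\label{lem:poly}
Let $\Gamma$ be regular.
\begin{enumerate}
\item[(a)] The polyhedron $P_\Gamma$ has codimension $p$, and $(s,y)$ parametrizes it injectively. Let $\ell_1,\dots,\ell_p$ be the pullbacks under $\diag$ of affine equations for its affine span. Then $d\ell_1\wedge\dots\wedge d\ell_p$ is a nonzero multiple of $\zeta_\Gamma$. In particular $\dim Q_\Gamma\le r-p$.
\item[(b)] Suppose that $u_\Gamma$ is square-free. Replace each $Z_i$ by $Z_i+b_i$, where $(b_i)$ lies outside a suitable finite union of hyperplanes. Then either $Q_\Gamma=\emptyset$, or $\dim Q_\Gamma=r-p$ and $\omega_\Gamma=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map \eqref{eq:map} is injective for some choice of the $\xi_j$, which gives the first sentence. For arbitrary $\xi_j$ its determinant is then a fixed nonzero multiple of $\det(d\ell_i(\xi_j))$.

(b) The set $A_\Gamma(M_\R)$ is invariant under translation of the coordinates that belong to legs. Since $u_\Gamma$ is square-free, the $b_i$ translate its other coordinates independently. Hence $0$ is not a boundary point of it for generic $(b_i)$. If $Q_\Gamma\ne\emptyset$, then $0$ is an interior point and $\omega_\Gamma=1$. Affine maps carry the relative interior of a convex set onto that of its image, so the diagonal meets the relative interior of $P_\Gamma$. Near such a point, $Q_\Gamma=\{\ell_1=\dots=\ell_p=0\}$.
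\end{proof}

\subsection{An exponential bound for disk counts}

Fix a set $L$ of $k\ge1$ legs and $d$ marked points, together with their labels. This determines $p$ by \eqref{eq:p}; assume $0\le p\le r$. Let $\mathcal T(L)$ be the set of simple types with leaf set $L$, up to isomorphisms that fix $L$ pointwise. For $I\subset\{1,\dots,r\}$ with $|I|=p$, let $\R^I$ be the coordinate subspace, and let $\zeta_{T,I}\in\Z$ be the corresponding coordinate of $\zeta_T$.

\begin{prop}\label{prop:bound}
There is a constant $C$, depending only on the $m_\rho$ and the insertions, with the following property. For every $x_0\in M_\R$ and almost every $a\in M_\R^L$,
\[
\sum_{\substack{T\in\mathcal T(L)\\ a\in A_T(x_0+\R^I)}}|\zeta_{T,I}|\prod_{v\in V}\langle v\rangle\le(Ck)^{k+d}.
\]
\end{prop}

\begin{proof}
We may assume $|L|\ge2$. Fix a basis of $M_\sigma^\perp$ for every facet $\sigma$ of every $Z_i$, and let $\sn_{l,1},\dots,\sn_{l,c_l}$ be the basis for $\sigma_l$. If $a\in A_T(x_0+\R^I)$, there are $\xi\in\R^I$ and $s\in\R^V_{\ge0}$ with
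\begin{equation}\label{eq:lin}
\sn_{l,j}\Big(\xi+\sum_{v\succ l}s_vm_v\Big)=\beta_{l,j}:=\sn_{l,j}(\sigma_l+a_l-x_0)\qquad\text{for all }l,j.
\end{equation}
This is a square system. By Lemma \ref{lem:det}, its integer matrix $B_T$ has determinant $\pm\zeta_{T,I}$. Discard the $T$ for which this vanishes. The affine map $a\mapsto\beta$ is surjective, so for almost every $a$ all the $s_v$ of all remaining $T$ are positive.

\emph{An algebraic system.} Take unknowns $y\in(\C^*)^I\subset(\C^*)^r$ and pairwise distinct $t_l\in\C$, $l\in L$, the latter modulo a common translation. For $0<\tau<1$ and generic constants $\gamma_{l,j,l'}\in\C$, impose at each marked point $l$ the equations
\begin{align}
y^{\sn_{l,j}}\prod_{\text{legs }l'}(t_l-t_{l'})^{\sn_{l,j}(m_{l'})}&=\tau^{\beta_{l,j}},&&1\le j\le c_l,\label{eq:alg1}\\
\sum_{l'\ne l}\frac{\gamma_{l,j,l'}}{t_l-t_{l'}}&=0,&&1\le j\le\nu_l.\label{eq:alg2}
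\end{align}
By \eqref{eq:p}, there are $k+d+p-1$ equations and as many unknowns. After clearing denominators, the equations have degrees at most $C_0k$ and $k+d$ respectively, for a constant $C_0\ge1$. Since $c_l\ge1$ at marked points, \eqref{eq:p} also gives $\sum\nu_l\le k+r-1\le rk$. Thus $(1+d/k)^{\sum\nu_l}\le e^{rd}$. By B\'ezout's theorem, the number of nondegenerate solutions is at most
\[
(C_0k)^{k+d+p-1}e^{rd}\le(Ck)^{k+d}.
\]
It remains to show that, for small $\tau$, each $T$ accounts for $|\zeta_{T,I}|\prod_v\langle v\rangle$ of these solutions.

\emph{Coordinates adapted to $T$.} For $v\in V$, order the children $v'$ of $v$ and give them distinct coordinates $b_{v'}\in\C$, the first two being $0$ and $1$. With one more point at infinity, these are coordinates on $M_{0,|\ch(v)|+1}$. For $\lambda\in(\C^*)^V$ put
\[
\Lambda_v=\prod_{v'\succeq v}\lambda_{v'},\qquad t_l=\sum_{v\succ l}b_{v(l)}\Lambda_v,
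\]
where $v(l)$ is the child of $v$ in the direction of $l$. Let $f(v)$ be the leaf reached from $v$ by always passing to the first child. Then $t_{f(v')}-t_{f(v)}=b_{v'}\Lambda_v$ for $v'\in\ch(v)$. Hence $(\lambda,b)\mapsto t$ is an open embedding into $\C^L/\C$. If the paths from $l$ and $l'$ to the root first meet at $v$, then
\begin{equation}\label{eq:diff}
t_l-t_{l'}=\Lambda_v\big(b_{v(l)}-b_{v(l')}+O(|\lambda|)\big).
\end{equation}
So the left side of \eqref{eq:alg1} is $y^{\sn_{l,j}}\prod_{v\succ l}\lambda_v^{\sn_{l,j}(m_v)}\cdot(U_{l,j}(b)+O(|\lambda|))$, where $U_{l,j}$ has no zeros.

\emph{The limit $\tau\to0$.} Substitute $y=\tau^\xi\tilde y$ and $\lambda_v=\tau^{s_v}\tilde\lambda_v$. Divide \eqref{eq:alg1} by $\tau^{\beta_{l,j}}$, and multiply \eqref{eq:alg2} by $\Lambda_v$, where $v$ is the parent of $l$. By \eqref{eq:lin}, \eqref{eq:diff} and the positivity of $s$, the system converges locally uniformly in $(\tilde y,\tilde\lambda,b)$ to
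\[
(\tilde y,\tilde\lambda)^{B_T}=\big(U_{l,j}(b)^{-1}\big)_{l,j},\qquad \sum_{v'\in\ch(v)\setminus\{l\}}\frac{\sum_{l'\preceq v'}\gamma_{l,j,l'}}{b_l-b_{v'}}=0.
\]
The functions $1/(b_l-b_{v'})$ are homogeneous coordinates for the base-point-free linear system $|\psi_l|$ on $\overline M_{0,|\ch(v)|+1}$ \cite{Ka}. By Bertini's theorem, for generic $\gamma$ the second set of equations has at each $v$ exactly $\int\prod_l\psi_l^{\nu_l}=\langle v\rangle$ solutions, all nondegenerate. For each resulting $b$, the first set is a binomial system with $|\det B_T|$ nondegenerate solutions. The limit system is block triangular, so it has $|\zeta_{T,I}|\prod_v\langle v\rangle$ nondegenerate solutions. They persist for small $\tau$.

Along these solutions, $\log|t_l-t_{l'}|/\log\tau$ tends to $\sum_{v'\succeq v}s_{v'}$, with $v$ as in \eqref{eq:diff}. Since every $s_v$ is positive, these limits determine $T$. So different $T$ give different solutions when $\tau$ is small.
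\end{proof}

\section{Extended deformations and the tropical equation}

\subsection{Polyvector fields and Fourier modes}

Put $\eta^j=d\log\bar z_j$ and $\theta_j=\partial/\partial\log z_j$. Then $PV^{*,*}(\check X)$ is the exterior algebra over $C^\infty(\check X)$ on the odd generators $\eta^j,\theta_j$. Let $\partial_{\eta^j},\partial_{\theta_j}$ be the left derivatives. Let $\partial_j,\db_j$ differentiate the coefficients with respect to $\log z_j,\log\bar z_j$. With the sign conventions of \cite[\S3.1]{CM}, an even element $\varphi$ satisfies
\[
\db\varphi=\sum_j\eta^j\db_j\varphi,\qquad\tfrac12[\varphi,\varphi]=-\sum_j\partial_{\theta_j}\varphi\cdot\partial_j\varphi .
\]
The operators $E_j=\partial_j-\db_j$ differentiate along the torus fibers of $\check X\to\check B$. Define
\[
\E_t(\varphi)=\db\varphi-\sum_j\partial_{\theta_j}\varphi\cdot(E_j+t\db_j)\varphi,\qquad0\le t\le1.
\]
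Equation \eqref{eq:MC} says that $\E_1(W+\Phi)=0$. We call $\E_0(\varphi)=0$ the \emph{tropical MC equation}. Its bracket is the one that Chan and Ma obtain on their subquotient.

Let $\mathcal A\subset PV^{*,*}(\check X)$ be the algebra generated by the $z^m$, the $\theta_j$ and the forms on $M_\R$. The identification of \S\ref{sec:main} reads
\begin{equation}\label{eq:dx}
dx_j=\frac\hbar{4\pi}\sum_kg_{jk}\eta^k .
\end{equation}
On $\mathcal A$, the operator $\db$ is the de Rham differential of $M_\R$, and $E_j$ multiplies the Fourier mode $z^m$ by the $j$-th coordinate of $m$. Also $\partial_{\eta^k}=\hbar\,\iota_{V_k}$, where the vector field $V_k=\frac1{4\pi}\sum_jg_{jk}\,\partial/\partial x_j$ does not depend on $\hbar$. We put
\[
\Delta_0=\sum_j\partial_{\theta_j}E_j .
\]
This operator squares to zero and anticommutes with $\db$. On the mode $z^m$ it acts as the odd derivation $\check\iota_m$ that kills forms and sends $\cd_\sn$ to $\sn(m)$.

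\subsection{From the tropical equation to the exact one}

Consider the ordinary differential equation
\begin{equation}\label{eq:flow}
\frac{d\varphi_t}{dt}=-\sum_k\partial_{\theta_k}\varphi_t\cdot\partial_{\eta^k}\varphi_t .
\end{equation}
It contains no derivatives along $\check X$, so it can be solved at each point separately.

\begin{theorem}\label{thm:flow}
Let $\varphi_0\in\bigoplus_pPV^{p,p}$, and write $\varphi_0^{1,1}=\sum A_{jk}\eta^j\theta_k$. On the open set where the operator norm of $A$ is less than $1$, equation \eqref{eq:flow} has a unique solution $\varphi_t\in\bigoplus_pPV^{p,p}$, $0\le t\le1$. Its value at a point depends holomorphically on the value of $\varphi_0$ there. We have $\varphi_t^{0,0}=\varphi_0^{0,0}$, the matrix of $\varphi_t^{1,1}$ is $A(1-tA)^{-1}$, and
\[
\E_0(\varphi_0)=0\iff\E_1(\varphi_1)=0 .
\]
The same holds on all of $\check X$ if $\varphi_0$ is a formal power series in $u$ whose constant term is a function.
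\end{theorem}

\begin{proof}
On the right of \eqref{eq:flow}, components of bidegrees $(p,p)$ and $(p',p')$ produce bidegree $(p+p'-1,p+p'-1)$. They produce zero if $p=0$ or $p'=0$. So the $(0,0)$-part is constant, and the $(1,1)$-part obeys $\dot A=A^2$. For $p\ge2$, the $(p,p)$-part obeys an inhomogeneous linear equation whose coefficients involve only the lower parts. This gives existence, uniqueness and holomorphic dependence. In the formal case, \eqref{eq:flow} is solved order by order.

Put $a_k=\partial_{\theta_k}\varphi_t$ and $b_k=\partial_{\eta^k}\varphi_t$. These elements are odd, so
\[
Y=\sum_k(a_k\partial_{\eta^k}-b_k\partial_{\theta_k})
\]
is an even derivation. It is linear over functions. Let $D$ be a derivation of either parity that supercommutes with all $\partial_{\theta_k}$ and $\partial_{\eta^k}$. The Leibniz rule gives $D(\sum_k a_kb_k)=Y(D\varphi_t)$. Hence
\[
\Big(\frac d{dt}+Y\Big)(D\varphi_t)=0\qquad\text{for }D=\partial_{\theta_j},\ E_j,\ \db_j .
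\]
For $D=\db$ there is one extra term, because $\db\partial_{\eta^k}+\partial_{\eta^k}\db=\db_k$:
\[
\Big(\frac d{dt}+Y\Big)(\db\varphi_t)=\sum_ka_k\db_k\varphi_t .
\]
In the derivative of $\E_t(\varphi_t)$, this term cancels against the explicit dependence of $\E_t$ on $t$. Therefore $(\frac d{dt}+Y)\,\E_t(\varphi_t)=0$. At each point this is a homogeneous linear equation, so $\E_t(\varphi_t)$ vanishes either for all $t$ or for none.
\end{proof}

\subsection{Forms attached to cycles and disks}

For $\zeta\in\wedge^pN$ let $[\zeta]=\zeta\cdot\cd_\zeta\in\mathcal A$, where the first factor is a constant $p$-form. Thus $[\sn_1\wedge\dots\wedge\sn_p]=\prod_j(\sn_j\cd_{\sn_j})$ is a product of even elements. We have
\begin{equation}\label{eq:rules}
[\zeta][\zeta']=[\zeta\wedge\zeta'],\qquad\check\iota_m\iota_m[\zeta]=[\iota_m\zeta],\qquad\check\iota_m[\zeta]=0\ \text{ if }\iota_m\zeta=0 .
\end{equation}
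Let $G_\ep(x)=(\pi\ep^2)^{-r/2}e^{-|x|^2/\ep^2}$. For a polyhedron $\sigma$ and a tropical cycle $Z$ put
\[
h_\sigma(x)=\int_\sigma G_\ep(x-y)\,dy,\qquad\delta_Z=\sum_{\text{facets }\sigma}w(\sigma)h_\sigma[\zeta_\sigma].
\]

\begin{lemma}\label{lem:closed}
For every tropical cycle $Z$ we have $\db\delta_Z=0$.
\end{lemma}

\begin{proof}
For a face $\tau\subset\sigma$ of codimension one, choose $\sn_{\sigma\tau}\in M_\tau^\perp$ with $\sn_{\sigma\tau}(e_{\sigma\tau})=1$. Then $[\zeta_\tau]=\sn_{\sigma\tau}\cd_{\sn_{\sigma\tau}}[\zeta_\sigma]$, so $\check\iota_{e_{\sigma\tau}}[\zeta_\tau]=-\sn_{\sigma\tau}[\zeta_\sigma]$. By the divergence theorem, $dh_\sigma$ and $\sum_\tau h_\tau\sn_{\sigma\tau}$ agree on vectors parallel to $\sigma$. They therefore have the same product with $[\zeta_\sigma]$. It follows that
\[
\db\delta_Z=-\sum_\tau h_\tau\sum_{\sigma\supset\tau}w(\sigma)\,\check\iota_{e_{\sigma\tau}}[\zeta_\tau].
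\]
This vanishes by \eqref{eq:bal} and \eqref{eq:rules}.
\end{proof}

For a regular type $\Gamma$ we define
\begin{equation}\label{eq:h}
h_\Gamma(x)=\int_{\R^V_{\ge0}}\prod_{l\in L}h_{\sigma_l}\big(x_l(x,s)\big)\,ds,\qquad\alpha_\Gamma=h_\Gamma\zeta_\Gamma .
\end{equation}
Let $\mu_\ep$ be the probability measure on $M_\R^L$ with density $G_\ep^L(a)=\prod_lG_\ep(a_l)$.

\begin{lemma}\label{lem:h}
Let $\Gamma$ be regular.
\begin{enumerate}
\item[(a)] The function $h_\Gamma$ is smooth. With $\ell_1,\dots,\ell_p$ as in Lemma \ref{lem:poly},
\[
|\nabla^jh_\Gamma(x)|\le C\ep^{-p-j}e^{-\dist(\diag x,P_\Gamma)^2/4\ep^2}\le C\ep^{-p-j}e^{-c\sum_i\ell_i(x)^2/\ep^2}.
\]
The same bounds hold for $h_\sigma$, with $\sigma$ in place of $P_\Gamma$ and its codimension in place of $p$.
\item[(b)] If $S$ is a polyhedron in an affine $p$-plane, then $\int_S|\alpha_\Gamma|=\mu_\ep(A_\Gamma(S))$.
\end{enumerate}
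\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:poly}(a), $h_\Gamma(x)$ is a constant times $\int_{P_\Gamma}G^L_\ep(\diag x-a)\,da$. The $j$-th derivatives of the integrand are at most $C\ep^{-r|L|-j}e^{-|\diag x-a|^2/2\ep^2}$. Split the exponential into two equal factors. Bound one by its maximum on $P_\Gamma$, and integrate the other over the affine span of $P_\Gamma$, which has dimension $r|L|-p$. The argument for $h_\sigma$ is the same.

(b) Expand the functions $h_{\sigma_l}$ in \eqref{eq:h} as integrals, and change variables by \eqref{eq:map}. By Lemma \ref{lem:det}, the Jacobian is the factor supplied by $\zeta_\Gamma$. If it vanishes, both sides are zero.
\end{proof}

\subsection{Solving the tropical equation}

Put $\Pi_\nu=\sum_{i:\,\nu_i=\nu}u_i\delta_{Z_i}$, so that $\db\Pi_\nu=0$ and $E_j\Pi_\nu=0$. Treat the $q_\rho$ as variables, and define two elements of $\mathcal A[[q,u]]$ by sums over regular types:
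\[
\Psi=\sum_\Gamma\alpha_\Gamma\Mono(\Gamma),\qquad\Upsilon=\sum_{\Gamma\text{ simple}}\alpha_\Gamma\Mono(\Gamma).
\]
The rule \eqref{eq:val} and the weights $\langle v\rangle$ at inner vertices are encoded by the series
\[
F(t_0,t_1,\dots)=\sum_{b\ge2}\frac1{b!}\sum_{j_1+\dots+j_b=b-2}\frac{(b-2)!}{j_1!\cdots j_b!}\,t_{j_1}\cdots t_{j_b}=\tfrac12t_0^2+\tfrac12t_0^2t_1+\cdots .
\]
A prime will denote $\partial/\partial t_0$. The series $F'$ is given by the same formula with $b\ge1$, and with $b-1$ in place of $b-2$. So it encodes the rule at the root. For any series $K$ we abbreviate $K(\Upsilon,\Pi_1,\Pi_2,\dots)$ to $K(\Upsilon)$.

The homotopy operator is defined on each Fourier mode by
\[
H(z^m\beta)(x)=-z^m\int_0^\infty(\iota_m\beta)(x+sm)\,ds .
\]
Say that $z^m\beta$ \emph{decays} if $\beta(x+sm)$ and its derivatives decrease exponentially as $s\to\infty$, locally uniformly in $x$. On such elements Cartan's formula gives $\db H+H\db=\mathrm{id}$. The cycles may be unbounded, so decay has to be checked.

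\begin{lemma}\label{lem:kur}
Every coefficient of $\Delta_0F(\Upsilon)$ decays, and
\begin{equation}\label{eq:kur}
\Upsilon=W+\Pi_0+H\Delta_0F(\Upsilon),\qquad\Psi=F'(\Upsilon),\qquad\Delta_0\Upsilon=0 .
\end{equation}
\end{lemma}

\begin{proof}
Call a \emph{branch} either a regular simple type or a marked point with $\nu_l>0$. Expanding $F(\Upsilon)$ gives a sum over the unordered collections of branches that can be the children of an inner vertex $v$. The factor $1/b!$ and the sum over orderings together divide by the number of permutations of equal branches. Let $\Gamma$ be the simple type in which $v$ is the child of the root. By \eqref{eq:rules}, the term of this collection is $\kappa\,z^mh[\zeta]$. Here $m=m_\Gamma$, the function $h$ is the product of the functions of the branches, $\zeta$ is the wedge product of their multiplicities, and $\kappa$ is the scalar in front of $z^{m_\Gamma}\cd_{\zeta_\Gamma}$ in $\Mono(\Gamma)$.

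If $\zeta_\Gamma=\iota_m\zeta$ is zero, then $\Delta_0$ kills this term, by \eqref{eq:rules}. Otherwise, one of the affine functions $\ell_i$ of one of the branches has $d\ell_i(m)\ne0$. Lemma \ref{lem:h}(a) then shows that the term decays, and
\[
H\Delta_0(z^mh[\zeta])=z^m\Big(\int_0^\infty h(x+sm)\,ds\Big)\check\iota_m\iota_m[\zeta]=z^mh_\Gamma[\zeta_\Gamma].
\]
By \eqref{eq:zeta}, every regular simple type with $V\neq\emptyset$ arises in this way. Those with $V=\emptyset$ contribute $W+\Pi_0$. This proves the first identity. The second is the same expansion at the root, where there is no edge to integrate over. The third holds because $\iota_{m_\Gamma}\zeta_\Gamma=0$ for simple $\Gamma$.
\end{proof}

Without $\psi$-classes we have $\Psi=\Upsilon$, and \eqref{eq:kur} is Kuranishi's equation for the tropical bracket. In general, the types with one marked point and no inner vertex contribute $\sum_iu_i\delta_{Z_i}W^{\nu_i}/\nu_i!$ to $\Psi$. This sum plays the role of the input.

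\begin{prop}\label{prop:solve}
The series $\Psi$ solves the tropical MC equation $\E_0(\Psi)=0$.
\end{prop}

\begin{proof}
For any series $K$ we have $\db K(\Upsilon)=K'(\Upsilon)\db\Upsilon$ and $E_jK(\Upsilon)=K'(\Upsilon)E_j\Upsilon$. Since $\Delta_0\Upsilon=0$, it follows that
\[
\Delta_0K(\Upsilon)=\sum_j\partial_{\theta_j}\big(K'(\Upsilon)\big)\,E_j\Upsilon .
\]
Apply this to $F$, and to a series $F_1$ with $F_1'=\frac12(F')^2$. We get
\begin{equation}\label{eq:F1}
\Delta_0F(\Upsilon)=\sum_j\partial_{\theta_j}\Psi\cdot E_j\Upsilon,\qquad\Delta_0F_1(\Upsilon)=\Psi\,\Delta_0F(\Upsilon).
\end{equation}
The first identity gives $\E_0(\Psi)=F''(\Upsilon)\big(\db\Upsilon-\Delta_0F(\Upsilon)\big)$. So it suffices to prove
\begin{equation}\label{eq:ind}
\db\Upsilon=\Delta_0F(\Upsilon).
\end{equation}
We use induction on the total degree in $(q,u)$. In degree one both sides vanish, by Lemma \ref{lem:closed}. Suppose that \eqref{eq:ind} holds in degrees less than $D$. The series $\Psi$ has no term of degree zero, so in degree $D$ we have
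\[
\db F(\Upsilon)=\Psi\,\db\Upsilon=\Psi\,\Delta_0F(\Upsilon)=\Delta_0F_1(\Upsilon).
\]
Hence $\db\Delta_0F(\Upsilon)=-\Delta_0^2F_1(\Upsilon)=0$ in degree $D$. Lemma \ref{lem:kur} now gives $\db\Upsilon=\db H\Delta_0F(\Upsilon)=\Delta_0F(\Upsilon)$ in that degree.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

As a power series in $u$, the element $\Psi$ has constant term $W$, and its coefficients are polynomials in the $q_\rho$. Let $\Psi_t$ be the formal solution of \eqref{eq:flow} with $\Psi_0=\Psi$. Define
\[
\Phi=\Psi_1-W,\qquad\mathcal R=\Psi_1-\Psi .
\]
Then \eqref{eq:exp} holds. By Proposition \ref{prop:solve} and Theorem \ref{thm:flow}, $\Phi$ solves \eqref{eq:MC}. We verify the three properties.

\begin{proof}[Proof of part (1)]
If $Q_\Gamma\ne\emptyset$, Hoffman's error bound for linear inequalities \cite{Ho} gives $\dist(x,Q_\Gamma)\le C\dist(\diag x,P_\Gamma)$ for all $x$. If $Q_\Gamma=\emptyset$, then the closed set $A_\Gamma(M_\R)$ does not contain $0$, so $\dist(\diag x,P_\Gamma)\ge c$. The pointwise estimate now follows from Lemma \ref{lem:h}(a). If $\dim Q_\Gamma<r-p$, it shows that the integral of $h_\Gamma$ over a compact set is $O(\ep)$.

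Suppose that $\dim Q_\Gamma=r-p$, and that $\varrho$ meets $Q_\Gamma$ at $x$ as in the statement. Let $\mathcal K$ be the tangent cone of $P_\Gamma$ at $\diag x$. It contains the linear space $\diag(T_xQ_\Gamma)$, and $T_x\varrho+T_xQ_\Gamma=M_\R$. Therefore
\[
\diag(T_x\varrho)-\mathcal K=\diag(M_\R)-\mathcal K .
\]
The two sides are the tangent cones at $0$ of the polyhedra $A_\Gamma(\varrho)$ and $A_\Gamma(M_\R)$. So in some ball about $0$, the set $A_\Gamma(\varrho)$ agrees with a cone of solid angle $\omega_\Gamma$. The measure $\mu_\ep$ is rotation invariant, and its mass outside that ball is $O(e^{-c/\ep^2})$. Lemma \ref{lem:h}(b) gives $\int_\varrho\alpha_\Gamma=\omega_\Gamma+O(e^{-c/\ep^2})$. The remaining assertions are in Lemma \ref{lem:poly}; only finitely many regular types have square-free $u_\Gamma$.
\end{proof}

\begin{proof}[Proof of part (2)]
Theorem \ref{thm:flow} shows that $\mathcal R$ has no $(0,0)$-part. Since $\partial_{\eta^k}=\hbar\,\iota_{V_k}$, we can write $\Psi_t=\sum_{j\ge0}(t\hbar)^j\Psi^{(j)}$, where $\Psi^{(0)}=\Psi$ and
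\begin{equation}\label{eq:rec}
(j+1)\Psi^{(j+1)}=-\sum_{i+i'=j}\sum_k\partial_{\theta_k}\Psi^{(i)}\cdot\iota_{V_k}\Psi^{(i')} .
\end{equation}
For $j\ge1$, the series $\Psi^{(j)}$ has order at least $j+1$ in $u$. So each coefficient of $\mathcal R$ is a finite sum of terms of the stated shape.

Call an $\ep$-family of $p$-forms \emph{tame} if it is a finite sum of terms $f_\ep\,d\ell_1\wedge\dots\wedge d\ell_p$, where the $\ell_i$ are fixed affine functions and, on each compact set,
\[
|f_\ep|\le C\ep^{-p}e^{-c\sum_i\ell_i^2/\ep^2}.
\]
Each $\alpha_\Gamma$ is tame, by Lemmas \ref{lem:poly}(a) and \ref{lem:h}(a). Products of tame families are tame, and the operators $\ep\,\iota_{V_k}$ preserve tameness. By \eqref{eq:rec}, the forms occurring in $\ep^j\Psi^{(j)}$ are tame.

On an affine $p$-simplex $\varrho$, either $d\ell_1\wedge\dots\wedge d\ell_p$ vanishes or the $\ell_i$ are coordinates. Hence the absolute integral of a tame family over $\varrho$ is bounded by a Gaussian integral that is independent of $\ep$, and of $\varrho$ within a compact set. The estimate follows from
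\[
\mathcal R=\sum_{j\ge1}(\hbar/\ep)^j\,\ep^j\Psi^{(j)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (3)]
In this proof $C$ depends only on the $m_\rho$ and the insertions, and $C_j$ may also depend on $j$. Let $\Upsilon_{\mathbf k,\mathbf d}$ be the coefficient of $u^{\mathbf d}\prod_\rho(q_\rho z^{m_\rho})^{k_\rho}$ in $\Upsilon$. Put $k=|\mathbf k|$ and $d=|\mathbf d|$. The terms with $k=0$ add up to $\Pi_0$. For $k\ge1$ we claim that, on all of $M_\R$,
\begin{equation}\label{eq:est}
|\nabla^j\Upsilon_{\mathbf k,\mathbf d}|\le C_j\,\ep^{-p-j}\frac{(Ck)^{k+d}}{\mathbf k!\,\mathbf d!},
\end{equation}
where $p$ is given by \eqref{eq:p}.

Let $L$ consist of $k_\rho$ legs of each index $\rho$ and $d_i$ marked points of each index $i$. The orbit-stabilizer formula gives
\[
\Upsilon_{\mathbf k,\mathbf d}=\frac1{\mathbf k!\,\mathbf d!}\sum_{(\sigma_l)}\ \prod_lw_l\sum_{T\in\mathcal T(L)\text{ regular}}h_T[\zeta_T]\prod_v\langle v\rangle,
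\]
where the outer sum is over the choices of facets. The sum of $\prod_l|w_l|$ over these choices is at most $C^d$. Each coordinate of $[\zeta_T]$ is at most $\sum_I\zeta_{T,I}^2$ in absolute value. So it suffices to bound $\sum_T\zeta_{T,I}^2|\nabla^jh_T|\prod_v\langle v\rangle$ for fixed facets and fixed $I$.

By the Leibniz rule, a $j$-th derivative of $G^L_\ep(a)$ along the diagonal is at most
\[
C_j|L|^j\ep^{-j}\prod_l(\pi\ep^2)^{-r/2}e^{-|a_l|^2/2\ep^2}.
\]
If $|\xi|\le\ep$, then $|a_l+\xi|^2\le2|a_l|^2+2\ep^2$. So this bound is at most $C_jC^{|L|}\ep^{-j}G^L_{2\ep}(a+\diag\xi)$. Let $\tilde h_T$ be the function $h_T$ at scale $2\ep$. Integrating over $(s,y)$ gives
\[
|\nabla^jh_T(x)|\le C_jC^{|L|}\ep^{-j}\,\tilde h_T(x+\xi)\qquad(|\xi|\le\ep).
\]
Average this over the ball of radius $\ep$ in $\R^I$, and apply Lemma \ref{lem:h}(b):
\[
\zeta_{T,I}^2|\nabla^jh_T(x)|\le C_jC^{|L|}\ep^{-p-j}\,|\zeta_{T,I}|\ \mu_{2\ep}\big(A_T(x+\R^I)\big).
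\]
Multiply by $\prod_v\langle v\rangle$ and sum over $T$. Proposition \ref{prop:bound}, integrated against $\mu_{2\ep}$, yields \eqref{eq:est}.

Put $\mathsf w=\sum_\rho|q_\rho z^{m_\rho}|$ and $\mathsf u=\sum_i|u_i|$. The majorant series given by \eqref{eq:est} is
\[
\sum_{k\ge1}\sum_{d\ge0}\frac{(Ck)^{k+d}}{k!\,d!}\mathsf w^k\mathsf u^d\le\sum_{k\ge1}\big(eC\mathsf w\,e^{C\mathsf u}\big)^k .
\]
It is at most $1$ where $eC\mathsf w\,e^{C\mathsf u}<\frac12$. Differentiating the monomials in $z$ only introduces powers of $k$. So $\Upsilon$ converges in $C^\infty_{\mathrm{loc}}$ on this set. There the $(p,p)$-parts of $\Upsilon$ and of the $\Pi_\nu$ are at most $C\ep^{-p}(1+\mathsf u)$ in the frame $dx_j,\theta_k$.

Each $\Pi_\nu$ has positive form degree, so a product of more than $r$ of them vanishes. Hence only the terms of $F'$ with $b\le1+r\max_i\nu_i$ contribute to $\Psi=F'(\Upsilon)$. Thus $\Psi$ is a fixed polynomial in $\Upsilon$ and the $\Pi_\nu$. It converges on the same set, it solves $\E_0(\Psi)=0$ there, and $|\Psi^{1,1}|\le C\ep^{-1}e^{C\mathsf u}$. By \eqref{eq:dx}, the matrix $A$ of $\Psi^{1,1}$ satisfies
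\[
\|A\|\le C\,\frac\hbar\ep\,\|g\|\,e^{C\mathsf u}.
\]
For a large enough constant in \eqref{eq:domain}, the series $\Psi$ therefore converges and $\|A\|<1$ throughout that domain.

Theorem \ref{thm:flow} now gives a smooth solution of $\E_1=0$ on \eqref{eq:domain}, holomorphic in $u$. By uniqueness for the formal equation \eqref{eq:flow}, its Taylor series at $u=0$ is $W+\Phi$. Each point of \eqref{eq:domain} has a neighborhood in it that is the product of an open subset of $\check X$ and a polydisc centered at $u=0$. Cauchy's estimates on these polydiscs show that the Taylor series converges in $C^\infty_{\mathrm{loc}}$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $\check B=\R^2$, $g=\mathrm{Id}$ and $W=qz_1^{-1}$. Take the origin as the only insertion, without a $\psi$-class. There are three regular types: the leg, the marked point, and the type that joins them. With $h(x)=\int_0^\infty G_\ep(x_1-s,x_2)\,ds$ we find
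\[
\Psi=W+u\,\delta_{\{0\}}+uWh\,dx_2\,\theta_2,\qquad\Phi^{1,1}=\frac{uWh}{1-\frac\hbar{4\pi}uWh}\,dx_2\,\theta_2 .
\]
The coefficient of $u^2W^2\theta_2$ in $\mathcal R$ is $\frac\hbar{4\pi}h^2dx_2$. As $\ep\to0$, its integral over $\{1\}\times[-1,1]$ is asymptotic to $\hbar/(4\pi\sqrt{2\pi}\,\ep)$. So the rate in part (2) is attained, and this remainder tends to zero only if $\hbar/\ep\to0$. The formula also shows that $\Phi$ has poles when $|uW|$ is of order $\ep/\hbar$.
\end{example}

\begin{example}\label{ex:P3}
Let $m_0,\dots,m_3$ generate the rays of the fan of $\mathbb P^3$. Take the origin as the only insertion, without a $\psi$-class, and work modulo $u^2$. In a regular type with one marked point, distinct legs $\rho_1,\dots,\rho_j$, $j\le3$, are attached to the marked point one after another. Such a type has Maslov index $2j-4$, and
\[
\zeta_\Gamma=\pm\iota_{m_{\rho_j}}\cdots\iota_{m_{\rho_1}}\zeta_{\{0\}},\qquad Q_\Gamma=-\sum_{i=1}^j\R_{\ge0}\,(m_{\rho_1}+\dots+m_{\rho_i}).
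\]
The walls fit together in pairs to fill the six cones $-\R_{\ge0}m_\rho-\R_{\ge0}m_{\rho'}$. Three of these cones meet along each ray $-\R_{\ge0}m_\rho$. They carry three different monomials $z^{m_\rho+m_{\rho'}}$, so the product of their automorphisms around the ray is not the identity. The ray is the locus of a disk of Maslov index $-2$. In \eqref{eq:MC}, the bracket of $W$ with the bivector field of this disk cancels the discrepancy. This is a tropical instance of the inconsistency found by Auroux \cite{Au}.
\end{example}

\end{document}
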